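\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,booktabs}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\algrenewcommand\algorithmicrequire{\textbf{Input:}}
\algrenewcommand\algorithmicensure{\textbf{Output:}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Generalized Assignment with a Random Sample]{Generalized Assignment with a Random Sample and Adversarial Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the online generalized assignment problem, items with bin-dependent sizes and values arrive one at a time and must be packed into bins of known capacity or rejected for good.
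Klimm and Knaack obtained the competitive ratio $(1-\ln 2)/2\approx 1/6.52$ for a uniformly random arrival order.
We obtain a larger ratio under a weaker assumption.
It suffices that each item falls into a time-stamped sample independently with probability~$p$, while the other items arrive in an order fixed by an adversary.
For every $p\le 1/2$, our algorithm collects a $p(1-p)/(1+p)$-fraction of the optimum over all items, including the sampled ones.
For $p=\sqrt2-1$, this is $3-2\sqrt2\approx 1/5.83$.
No algorithm is better by a factor of more than $1+p$, and no algorithm that only compares values is better at all.
The same technique gives two guarantees against the fractional optimum: a ratio of about $1/4.96$ in uniformly random order, and a single-sample prophet inequality with ratio $1-1/\sqrt2\approx 0.293$.
Our algorithms take exponential time.
\end{abstract}

\maketitle

\section{Introduction}

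The classical rule for the secretary problem watches an initial segment of the applicants and then hires the first one who beats them all~\cite{Dynkin}.
Its analysis draws on the random order twice: the initial segment is a random sample, and the later applicants are randomly ordered among themselves.
For a single position, the second property matters little, since a random half of the applicants gives a success probability of $1/4$ however the others are ordered.

We ask how much the second property matters for the \emph{generalized assignment problem} (GAP).
Here there are $m$ bins with known capacities, and an arriving item~$j$ shows a value $v_{i,j}$ and a size $s_{i,j}$ for every bin~$i$.
It must be placed at once into a bin where it still fits, or be rejected.
An algorithm is \emph{$\alpha$-competitive} if, on every instance, its expected value is at least $\alpha$ times that of an optimal offline assignment.
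The case $m=1$ is the knapsack secretary problem.

For uniformly random order, Kesselheim et al.~\cite{KRTV} proved a ratio of $1/8.1$.
Naori and Raz~\cite{NR} and Albers et al.~\cite{AKL} raised it to $1/6.99$, and Klimm and Knaack~\cite[Theorem~1]{KK} to $(1-\ln 2)/2\approx 1/6.52$.
Each of these analyses needs, in every round, that the current item is uniformly distributed among the items seen so far.

\subsection{Our Contribution and Techniques}

We improve the theorem of Klimm and Knaack in both its hypothesis and its constant.
In our \emph{sample model}, an adversary gives each item a time stamp.
Each item is independently sampled with probability~$p$.
The sampled items are shown in advance with their stamps and are lost, and the others arrive in the order of their stamps.
One may think of requests whose time of day is adversarial and for which only the day, the first or the second, is random.
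Every guarantee in this model, for any $p$, also holds in random order (Proposition~\ref{prop:reduction}).

For all $p\le 1/2$, we give an algorithm with ratio $p(1-p)/(1+p)$.
This is $1/6$ for $p=1/2$ and $3-2\sqrt2\approx 1/5.83$ for $p=\sqrt2-1$.
We also show that no algorithm exceeds $p(1-p)$, so our ratio is asymptotically optimal as $p\to0$.
Algorithms that see only the relative order of the values cannot exceed $p(1-p)/(1+p)$.

Klimm and Knaack let a bin overflow and then pay a factor of two to restore feasibility.
We instead prescribe the probability with which an item is accepted, and realize it by using the fullest states of the bin in which the item fits.
This is the best-fit rule of Jiang et al.~\cite{JMZ}, which in turn builds on the magician of Alaei~\cite{Alaei}.
The rule needs the distribution of the load.
To have one without knowing the instance, we use an idea of Cristi and Zhang~\cite{CZ} for single-sample auctions: we redraw the roles of the past items and condition on the roles of the future ones.

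This conditioning becomes coarser over time, so load distributions get averaged.
The exponential invariant of Jiang et al.\ is not preserved by averaging.
Our main step is a linear invariant on the same load intervals as theirs.
It yields a \emph{charge} for accepting an item of a given size with a given probability, such that all requests can be served while the expected total charge stays below a fixed budget.
We then show that a random part of an optimal bin can be paid for from this budget.

The charging lemma does not depend on the arrival model, and we give two further applications in which the benchmark is the fractional optimum; see Table~\ref{tab:results}.

\begin{table}[ht]
\centering\small
\begin{tabular}{lll}
\toprule
\textbf{Model} & Previous Results & Our Results\\
\midrule
Sample, adversarial order & $1/6.52$ in random order \cite{KK} & $1/5.83$ [Thm.~\ref{thm:main}]\\
Random order & $1/6.52$ \cite{KK}; $1/5.59$ for $m=1$ \cite{BCFT} & $1/4.96$ [Thm.~\ref{thm:random}]$^\star$\\
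Single-sample prophet & $0.319$ with known distributions \cite{JMZ} & $0.293$ [Thm.~\ref{thm:prophet}]$^\star$\\
\bottomrule
\end{tabular}
\medskip
\caption{Competitive ratios for GAP, rounded. A star marks a guarantee against the fractional optimum.}
\label{tab:results}
\end{table}

Our results have three limitations.
First, the optimal ratio in the sample model remains open within the factor $1+p$, because our algorithm does use the numerical values.
Second, the algorithm needs the time stamps of the sample, so it is not order-oblivious in the sense of Azar et al.~\cite{AKW}.
Third, it computes load distributions in exponential time, whereas the algorithm of~\cite{KK} is polynomial.

\subsection{Related Work}

Babaioff et al.~\cite{BIKK} introduced the knapsack secretary problem and proved a ratio of $1/(10e)$.
After the improvements in~\cite{KRTV,AKL,KK}, Balkanski et al.~\cite{BCFT} reached $1/5.59$.
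They and, independently, Garbea et al.~\cite{GPP} showed that $1/e$ is unattainable, the latter with an upper bound of $0.36437$.
Abels et al.~\cite{ALSS} had shown an upper bound of $1/(e+1)$ for algorithms that only compare values.

Adversarial order with a random sample was studied by Kaplan et al.~\cite{KNR20,KNR22} for the secretary problem and for weighted matching, and by Correa et al.~\cite{CCFOT} for the secretary problem.
In these works the sample carries no time stamps and the benchmark excludes it.
Kesselheim et al.~\cite{KKN} considered other non-uniform arrival orders.

For independent items with known distributions, D\"utting et al.~\cite{DFKL} gave a prophet inequality with ratio $1/5$ for a knapsack.
Jiang et al.~\cite{JMZ} obtained $1/(3+e^{-2})\approx 0.319$, which is tight with respect to the ex-ante relaxation.
The study of prophet inequalities from one sample per distribution began with~\cite{AKW}.
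The optimal ratio is $1/2$ for a single item~\cite{RWW} and for auctions with XOS valuations~\cite{CZ}.
Chawla and Dang~\cite{CD} treat, among other settings, the fractional knapsack problem.

\section{Preliminaries}

Let $[n]=\{1,\dots,n\}$ and $z^+=\max\{z,0\}$.
A \emph{$p$-random subset} contains each element independently with probability $p$, and we write $q=1-p$.

We scale all capacities to $1$ and assume $v_{i,j}\ge0$ and $0<s_{i,j}\le1$ for all bins $i\in[m]$ and items $j\in[n]$.
A pair whose size exceeds the capacity is given size $1$ and value $0$.
A \emph{fractional assignment} of a set $A$ of items is a vector $x\ge0$ with
\[
\sum_{j\in A}s_{i,j}\,x_{i,j}\le1\quad\text{for all } i\in[m],
\qquad
\sum_{i\in[m]}x_{i,j}\le1\quad\text{for all } j\in A .
\]
Its value is $\sum_{i,j}v_{i,j}x_{i,j}$.
Let $\LP(A)$ be the optimal value, and let $\tilde x(A)$ be the optimal solution of least Euclidean norm, which does not depend on any ordering of $A$.
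Let $\OPT\le\LP([n])$ be the largest value of an integral assignment of all $n$ items.

\subsection{Arrival Models}

In the \emph{random-order model}, the algorithm knows $n$, and item $\pi(k)$ arrives in round $k$ for a uniformly random permutation $\pi$.

In the \emph{sample model}, an adversary fixes the items together with distinct real time stamps.
We number the items by increasing stamp.
Then a $p$-random subset $S\subseteq[n]$ is drawn.
The algorithm knows $p$ but not $n$.
It is shown the values, sizes and stamps of the items in $S$, and it may not assign them.
The remaining items arrive by increasing stamp and show the same data on arrival.
The benchmark is $\OPT$, which includes the items of $S$.

\begin{proposition}\label{prop:reduction}
An $\alpha$-competitive algorithm in the sample model, for any $p$, yields an $\alpha$-competitive algorithm in the random-order model.
\end{proposition}

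\begin{proof}
Draw $n$ independent pairs $(d,t)$, where $d=0$ with probability $p$ and $d=1$ otherwise, and $t$ is independent and uniform in $[0,1]$.
Sort the pairs lexicographically and give the $k$th pair to the $k$th arriving item.
As $\pi$ is uniform, the pairs of the individual items are independent and have the same distribution as before.
Treat $t$ as the stamp and the items with $d=0$ as the sample.
Conditioned on the stamps of all items, this is the sample model.
\end{proof}

\section{The Generalized Assignment Problem with a Sample}

This section is devoted to the following result.

\begin{theorem}\label{thm:main}
For every $p\in(0,1/2]$, there is a randomized $\frac{p(1-p)}{1+p}$-competitive algorithm for GAP in the sample model.
For $p=\sqrt2-1$, its ratio is $3-2\sqrt2\approx\frac1{5.83}$.
\end{theorem}

We first describe how a single bin is operated.
There are steps $k=1,\dots,n$ and a \emph{decreasing} sequence of $\sigma$-fields $\F_1\supseteq\dots\supseteq\F_n$.
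Let $L_k$ be the load of the bin before step $k$, with $L_1=0$, and let $\mu_k$ be its conditional distribution given $\F_k$.
In all our applications, $\mu_k$ has finite support.
In step $k$, the bin receives a random \emph{request} $(s_k,f_k)\in(0,1]\times[0,\infty)$, which asks it to accept an item of size $s_k$ with probability $f_k$.
A step without a request is represented by $f_k=0$.
We require that the request and $L_k$ are conditionally independent given $\F_k$.

The bin answers with the rule \textsc{BestFit}.
If $\mu_k([0,1-s_k])<f_k$, the request \emph{fails} and the item is rejected.
Otherwise, go through the loads in $[0,1-s_k]$ from largest to smallest and collect their $\mu_k$-mass until the total is $f_k$, taking the last one only in part if necessary.
Call the collected measure $\nu$, and accept the item with probability $\nu(L_k)/\mu_k(L_k)$.
The capacity is never exceeded.
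Given $\F_k$ and a request that does not fail, the item is accepted with probability exactly $f_k$.

Fix a parameter $\gamma\in(0,1/2]$.
For $L\in[0,1]$ and $t\in(0,1/2]$, let
\[
c(L)=\begin{cases}2(1-\gamma)L&\text{if }L\le 1/2,\\ 1-2\gamma(1-L)&\text{if }L\ge1/2,\end{cases}
\qquad
h_t(L)=\begin{cases}1&\text{if }0<L\le t,\\ \gamma&\text{if }t<L\le1-t,\\ 0&\text{otherwise.}\end{cases}
\]
The function $c$ is increasing and concave with $c(0)=0$, and hence subadditive.
The function $h_t$ is nonincreasing on $(0,1]$.
We define the \emph{charge} of a request as
\[
w(s,f)=f\,c(s)+(f-\gamma)^+(1-2s)^+ .
\]
The next lemma states the two invariants of the rule.

\begin{lemma}\label{lem:invariant}
For all $k\in[n]$ and $t\in(0,1/2]$,
\begin{align}
\E[c(L_k)\mid\F_k]&\le\E\Bigl[\sum_{j<k}f_j\,c(s_j)\Bigm|\F_k\Bigr],\label{eq:inv-c}\\
\E[h_t(L_k)\mid\F_k]&\le\gamma+\E\Bigl[\sum_{j<k}(f_j-\gamma)^+\,\ind{s_j\le t}\Bigm|\F_k\Bigr].\label{eq:inv-h}
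\end{align}
\end{lemma}

\begin{proof}
Both claims hold for $k=1$.
For the induction step, let $\E'$ denote expectation given $\F_k$ and the request $(s,f)=(s_k,f_k)$.
Under this conditioning, $L_k$ still has distribution $\mu_k$.
Subadditivity gives $\E'[c(L_{k+1})]\le\E'[c(L_k)]+f\,c(s)$.
We claim that
\begin{equation}\label{eq:step}
\E'[h_t(L_{k+1})]\le\max\{\E'[h_t(L_k)],\gamma\}+(f-\gamma)^+\,\ind{s\le t}.
\end{equation}
The value of $h_t$ can only rise when an empty bin accepts an item of size at most $1-t$.
So we may assume that the request does not fail, that $\nu(0)>0$, and that $s\le1-t$.
Since the load $0$ is collected last, the item is then accepted whenever $0<L_k\le1-s$.

If $s>t$, the item is accepted whenever $0<L_k\le t$, and every acceptance leads to a load above $t$.
Hence $L_{k+1}\notin(0,t]$ and $\E'[h_t(L_{k+1})]\le\gamma$.
If $s\le t$, the item is accepted whenever $0<L_k\le1-t$.
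Hence $h_t(L_{k+1})=0$ after every rejection, and $\E'[h_t(L_{k+1})]\le f\le\gamma+(f-\gamma)^+$.
This proves~\eqref{eq:step}.

The right-hand side of~\eqref{eq:inv-h} is at least $\gamma$, so by induction it bounds the maximum in~\eqref{eq:step}.
Taking conditional expectations given $\F_{k+1}\subseteq\F_k$ yields both claims for $k+1$.
\end{proof}

Together, the invariants reduce the capacity constraint to one budget on charges.

\begin{lemma}\label{lem:charge}
Let $\Lambda_k=\E\bigl[\sum_{j<k}w(s_j,f_j)\bigm|\F_k\bigr]$.
If $\Lambda_k+w(s_k,f_k)\le1-\gamma$, then request $k$ does not fail.
\end{lemma}

\begin{proof}
Write $(s,f)=(s_k,f_k)$, and let $L$ have distribution $\mu_k$.
We have to show $\Prob[L>1-s]\le1-f$.

First let $s\le1/2$, so that $c(1-s)=1-2\gamma s$.
We have
\[
w(s,f)\ge f\,c(s)+(f-\gamma)(1-2s)=f(1-2\gamma s)-\gamma+2\gamma s .
\]
Markov's inequality and~\eqref{eq:inv-c} give
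\[
(1-2\gamma s)\,\Prob[L>1-s]\le\Lambda_k\le1-\gamma-w(s,f)\le(1-2\gamma s)(1-f).
\]

Now let $s>1/2$ and $u=1-s$, so that $c(s)=1-2\gamma u$.
Consider the nonnegative function
\[
H(L)=c(L)+2\int_u^{1/2}h_t(L)\,\mathrm dt .
\]
For $u<L\le1/2$, we get $H(L)=2(1-\gamma)L+2\gamma(L-u)+(1-2L)=c(s)$.
For $1/2<L\le s$, we get $H(L)=1-2\gamma(1-L)+2\gamma(1-L-u)=c(s)$.
For $L>s$, we get $H(L)\ge c(L)\ge c(s)$.
Thus $H(L)\ge c(s)\,\ind{L>u}$.
Since $2\int_u^{1/2}\ind{s_j\le t}\,\mathrm dt\le(1-2s_j)^+$, Lemma~\ref{lem:invariant} implies
\[
c(s)\,\Prob[L>u]\le\Lambda_k+\gamma(1-2u)\le1-\gamma-f\,c(s)+\gamma(1-2u)=c(s)(1-f).\qedhere
\]
\end{proof}

We return to the sample model and set $\gamma=p/(1+p)$.
For a set $A$ of items, consider the program
\begin{align}
V(A)=\max\ &\sum_{i\in[m]}\sum_{j\in A}v_{i,j}\,x_{i,j}\,f_{i,j}\notag\\
\text{s.t. }&\sum_{j\in A}x_{i,j}\,w(s_{i,j},f_{i,j})\le\gamma&&\text{for all }i\in[m],\tag{P1}\label{eq:P1}\\
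&w(s_{i,j},f_{i,j})\le\gamma&&\text{for all }i\in[m],\ j\in A,\tag{P2}\label{eq:P2}\\
&\sum_{i\in[m]}x_{i,j}\le1&&\text{for all }j\in A,\tag{P3}\label{eq:P3}
\end{align}
in the variables $x,f\ge0$.
Here $x_{i,j}$ is the probability that item $j$ is offered to bin $i$, and $f_{i,j}$ is the probability that the offer is accepted.
The feasible region is nonempty and compact.
We fix an optimal solution $(x(A),f(A))$ by a rule that depends only on the data of the items in $A$.

When an item arrives, Algorithm~\ref{alg:main} solves this program for that item, a fresh sample of the past, and the given sample of the future.
We let $\F_k$ be generated by $S\cap\{k,\dots,n\}$.
The requests of step $k$ depend only on $\F_k$ and on fresh random bits, so they are conditionally independent of the current loads.

\begin{algorithm}[ht]
\caption{\textsc{SampleGAP}}\label{alg:main}
\begin{algorithmic}[1]
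\Require probability $p$, time-stamped sample $S$, bins $[m]$
\Ensure a feasible integral assignment
\For{each arriving item $k\notin S$}
\State $R_k\gets$ a fresh $p$-random subset of $[k-1]$
\State $A_k\gets R_k\cup\{k\}\cup\{j\in S: j>k\}$
\State select at most one bin, taking bin $i$ with probability $x_{i,k}(A_k)$
\If{a bin $i$ was selected}
\State answer the request $(s_{i,k},f_{i,k}(A_k))$ in bin $i$ by \textsc{BestFit}
\EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

The algorithm can be executed online.
When item $k$ arrives, all items of $[k-1]$ have been seen, and the stamps tell which sample items they include.
For each bin, $\mu_k$ is the distribution of its load after the first $k-1$ steps if the sample is $R\cup\{j\in S:j>k\}$ for a $p$-random subset $R$ of $[k-1]$.
Later items outside $S$ play no role in these steps.
Hence $\mu_k$ can be computed recursively from known data by enumerating all outcomes.

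\begin{lemma}\label{lem:value}
Let $A$ be a $p$-random subset of $[n]$.
The expected value obtained by Algorithm~\ref{alg:main} is $\frac qp\,\E[V(A)]$.
\end{lemma}

\begin{proof}
We first show that no request fails.
Fix a bin $i$ and a step $k$, and condition on $\F_k$.
Let $B$ be the union of $S\cap\{k,\dots,n\}$ and a $p$-random subset of $[k-1]$.
For $j\in B$, write $z_j(B)=x_{i,j}(B)\,w(s_{i,j},f_{i,j}(B))$.
An item $j<k$ lies outside $S$ with probability $q$.
In that case, $A_j$ has the distribution of $B$ conditioned on $j\in B$.
By~\eqref{eq:P1},
\[
\Lambda_k=\sum_{j<k}q\,\E[z_j(B)\mid j\in B]
=\frac qp\,\E\Bigl[\sum_{j\in B,\ j<k}z_j(B)\Bigr]\le\frac qp\,\gamma=1-2\gamma .
\]
By~\eqref{eq:P2}, request $k$ has charge at most $\gamma$, so Lemma~\ref{lem:charge} applies.

Consequently, item $j$ is assigned to bin $i$ with probability $q\,\E[x_{i,j}(A_j)f_{i,j}(A_j)\mid j\notin S]$.
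Given only $j\notin S$, the set $A_j$ has the distribution of $A$ conditioned on $j\in A$.
The probability therefore equals $\frac qp\,\E[\ind{j\in A}\,x_{i,j}(A)f_{i,j}(A)]$.
Multiplying by $v_{i,j}$ and summing over $i$ and $j$ proves the lemma.
\end{proof}

It remains to compare $V(A)$ with $\OPT$.
Accepting all items of an optimal bin with probability $\gamma$ may violate~\eqref{eq:P1}.
We will reduce the probabilities of the larger items when $A$ contains much of the bin, and raise them when it contains little.
The following estimate bounds the reduction.
Let $\beta=(1+p)/2$.

\begin{lemma}\label{lem:tail}
Let $p,s\in(0,1/2]$ and let $\ell\ge0$ be an integer.
Consider items of size at most $s$ each and of total size at most $1-(\ell+1)s$.
The total size $X$ of a $p$-random subset of them satisfies $\E[(X+s-\beta)^+]\le q^\ell s/3$.
\end{lemma}

\begin{proof}
Let $M=q+pe^2$, so that $1/q\le1+2p\le M\le1+6.4p$.
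The tangent to the exponential function at $3/2$ gives $e^y\ge4.4\,(y-1/2)$ for $y\ge1/2$.
As $p\le1/2$, it follows that
\[
e^{1+p}\ge2.2+4.4p\ge M
\qquad\text{and}\qquad
e^{1+2p}\ge2.2+8.8p\ge\tfrac32M .
\]
For an item of size $\sigma\le s$, Jensen's inequality gives $q+pe^{2\sigma/s}\le M^{\sigma/s}$.
By independence, $\E[e^{2X/s}]\le M^{1/s-\ell-1}$.
Using $z^+\le\frac s2\,e^{2z/s-1}$ and then $1/s\ge2$, we obtain
\[
\E[(X+s-\beta)^+]\le\frac{es}2\,\bigl(Me^{-1-p}\bigr)^{1/s}M^{-\ell-1}
\le\frac s2\,Me^{-1-2p}\,M^{-\ell}\le\frac s3\,q^\ell .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:compare}
Let $p\le1/2$ and let $A$ be a $p$-random subset of $[n]$.
Then $\E[V(A)]\ge p\gamma\,\OPT$.
\end{lemma}

\begin{proof}
Let $x$ be the restriction to $A$ of an optimal integral assignment.
It satisfies~\eqref{eq:P3}, and we set $f_{i,j}=0$ whenever $x_{i,j}=0$.
Fix a bin, let $T$ be its set of items in the optimal assignment, and drop the index of the bin.
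It suffices to find numbers $\varphi_j\ge0$ for $j\in T\cap A$, depending on $A$, such that
\begin{equation}\label{eq:goal}
\sum_{j\in T\cap A}w(s_j,\gamma\varphi_j)\le\gamma
\qquad\text{and}\qquad
\E[\varphi_j\mid j\in A]\ge1\quad\text{for all }j\in T .
\end{equation}
Indeed, $f_j=\gamma\varphi_j$ then satisfies~\eqref{eq:P1} and~\eqref{eq:P2}, and each $j\in T$ contributes at least $p\gamma v_j$ in expectation.

Put $\kappa_s(\varphi)=\frac\beta\gamma\,w(s,\gamma\varphi)$.
From $2(1-\gamma)\beta=1$ and $2\gamma\beta=p$, we get
\[
\kappa_s(\varphi)=\begin{cases}
s\varphi&\text{if }s\le1/2\text{ and }\varphi\le1,\\
s+(\beta-ps)(\varphi-1)&\text{if }s\le1/2\text{ and }\varphi\ge1,\\
(\beta-p(1-s))\,\varphi&\text{if }s>1/2 .
\end{cases}
\]
The first condition in~\eqref{eq:goal} reads $\sum_j\kappa_{s_j}(\varphi_j)\le\beta$.

Sort $T$ by nondecreasing size.
For $j\in T\cap A$, let $X_j$ be the total size of the items of $T\cap A$ that precede $j$ in this order, and let $r_j=(\beta-X_j)^+$.
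If $j$ is not the last item of $T\cap A$, then $s_j\le1/2$, and we set $\varphi_j=\min\{1,r_j/s_j\}$.
For the last item $j^*$, we choose $\varphi_{j^*}$ such that $\kappa_{s_{j^*}}(\varphi_{j^*})=r_{j^*}$.
The items before $j^*$ use $\min\{\beta,X_{j^*}\}$ in total, so the first condition holds.

For the second condition, fix $j\in T$, condition on $j\in A$, and write $s=s_j$.
If $s>1/2$, then $j$ is always last, and $\E[r_j]\ge\beta-p(1-s)$ gives $\E[\varphi_j]\ge1$.

Now let $s\le1/2$, and let $\ell$ be the number of items after $j$ in $T$.
The items before $j$ have size at most $s$ each and total size at most $1-(\ell+1)s$.
With $Z=X_j+s-\beta$, we have
\[
\varphi_j\ge1-\frac{Z^+}s+\ind{j\text{ is last}}\,\frac{(-Z)^+}{\beta-ps}.
\]
Item $j$ is last with probability $q^\ell$, independently of $Z$.
Let $D=\E[Z^+]$.
Then
\[
\E[(-Z)^+]=D-\E[Z]\ge D+\beta-s-p\bigl(1-(\ell+1)s\bigr)=D+\frac q2(1-2s)+p\ell s .
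\]
Since $\beta-ps=s+\beta(1-2s)$, we conclude that
\[
(\beta-ps)\bigl(\E[\varphi_j]-1\bigr)
\ge(1-2s)\Bigl(\frac{q^{\ell+1}}2-\frac{\beta D}s\Bigr)+\bigl(q^\ell p\ell s-(1-q^\ell)D\bigr).
\]
Lemma~\ref{lem:tail} gives $D\le q^\ell s/3$.
The first summand is nonnegative because $\beta/3\le q/2$ for $p\le1/2$.
The second is nonnegative because $1-q^\ell\le p\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Algorithm~\ref{alg:main} offers each item to at most one bin, and \textsc{BestFit} respects the capacities.
By Lemmas~\ref{lem:value} and~\ref{lem:compare}, the expected value is at least
\[
\frac qp\cdot p\gamma\,\OPT=\frac{p(1-p)}{1+p}\,\OPT .
\]
For $p=\sqrt2-1$, the factor is $(\sqrt2-1)^2=3-2\sqrt2$.
\end{proof}

We next bound what any algorithm can achieve in this model.
For $m=1$, call an algorithm \emph{ordinal} if it sees sizes and stamps, but learns about the values only how they compare.
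The proof combines an increasing sequence of unknown length, as used by Correa et al.~\cite{CCFOT}, with indistinguishable instances in the manner of Abels et al.~\cite{ALSS}.

\begin{theorem}\label{thm:upper}
Let $p\in(0,1)$ and $m=1$.
Every $\alpha$-competitive randomized algorithm in the sample model has $\alpha\le p(1-p)$.
If it is ordinal, then $\alpha\le\frac{p(1-p)}{1+p}$.
\end{theorem}

\begin{proof}
Fix a large integer $N$, and draw $r$ uniformly from $[N]$.
The instance $I_r$ has $N$ tiny items with size $1/N$, fixed negative stamps, and fixed distinct values in $(0,1/N]$.
It also has large items $k=1,\dots,r$ with size $1$, stamp $k$ and value $N^k$.
Its optimum is $N^r$, and a solution without large item $r$ is worth at most $N^{r-1}$.
Let $b$ be the overall probability that a tiny item is accepted.

Let $B$ be the set of sampled large items and $u=\max B$, with $u=0$ if $B=\emptyset$.
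Fix the random bits of the algorithm and the sampled tiny items.
Then $B$ alone determines whether a tiny item is accepted and, if not, at which large item the algorithm stops if the sequence is long enough.
Thus, for each $B$, item $r$ is obtained for at most one value $r>u$, and only if no tiny item is accepted.
The joint probability of $B$ and this value of $r$ is at most the joint probability $a(B)$ of $B$ and $r=u+1$.

We have $a(\emptyset)\le1/N$, and sets with $u=N$ do not contribute.
For $1\le u<N$, we have $\Prob[B]=a(B)\sum_{r=u}^Nq^{r-u-1}$, that is,
\[
a(B)=pq\,\Prob[B]+q^{N-u+1}a(B).
\]
For each such $u$, the numbers $a(B)$ sum to $pq/N$, so the last term sums to at most $1/N$ over all these sets.
Hence item $r$ is obtained with probability at most $pq(1-b)+2/N$, and
\begin{equation}\label{eq:large}
\alpha\le pq(1-b)+3/N .
\end{equation}
This proves the first claim.

Let $I'_r$ arise from $I_r$ by moving all values into $[1,1+1/N]$ without changing their order.
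An ordinal algorithm behaves identically on both instances, and the optimum of $I'_r$ is at least $N$.
The number of tiny items outside the sample has mean $qN$ and standard deviation at most $\sqrt N$.
So at most $qNb+\sqrt N+1$ items are accepted in expectation, and $\alpha\le qb+O(N^{-1/2})$.
Adding $p$ times this inequality to~\eqref{eq:large} and letting $N\to\infty$ gives $(1+p)\alpha\le pq$.
\end{proof}

\section{Competing with the Fractional Optimum}

In this section, we apply Lemma~\ref{lem:charge} in two other arrival models.
In both, items are offered to bins according to an optimal fractional assignment, and all requests have $f\le\gamma$.
Their charges satisfy
\begin{equation}\label{eq:simple}
w(s,f)\le f\cdot\min\{2(1-\gamma)s,\,1\}.
\end{equation}
We start with uniformly random order.

\begin{theorem}\label{thm:random}
In the random-order model, there is a randomized algorithm for GAP with expected value at least $\alpha\,\LP([n])$, where $\alpha=\frac13\bigl(1-\frac14e^{-3/4}\bigr)^4\approx\frac1{4.96}$.
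\end{theorem}

\begin{proof}
Let $\gamma=1/3$, $\rho=1-\frac14e^{-3/4}$, $t_1=\rho^3$ and $t_0=e^{-3/4}t_1$.
Define $g(t)=0$ on $[0,t_0)$, $g(t)=1/3$ on $[t_0,t_1]$, and $g(t)=\frac13(t_1/t)^{4/3}$ on $(t_1,1]$.
Integration shows that
\begin{equation}\label{eq:schedule}
\frac43\int_0^t\frac{g(y)}y\,\mathrm dy+g(t)\le\frac23\qquad\text{for all }t\in[0,1],
\end{equation}
with equality for $t\ge t_1$.
Moreover, $\int_0^1g=\frac13\rho^3\bigl(4-e^{-3/4}-3\rho\bigr)=\rho^4/3=\alpha$.
Let $g_k\le\gamma$ be the average of $g$ over $[(k-1)/n,k/n]$, and let $Q_k=\{\pi(1),\dots,\pi(k)\}$.

In round $k$, select bin $i$ with probability $\tilde x_{i,\pi(k)}(Q_k)$, as in~\cite{KRTV,KK}.
Send it the request $(s_{i,\pi(k)},g_k)$, and answer by \textsc{BestFit}, where $\F_k$ is generated by $\pi(k),\dots,\pi(n)$.
The requests depend only on $\F_k$ and on fresh random bits.
The distribution $\mu_k$ results from running the first $k-1$ rounds on a uniformly random order of $Q_{k-1}$, so it can be computed online.

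Fix a bin and $j<k$.
Given $\F_{j+1}\supseteq\F_k$, the item $\pi(j)$ is uniform in $Q_j$.
By~\eqref{eq:simple} and the feasibility of $\tilde x(Q_j)$, the conditional expected charge of round $j$ is at most $\frac43\,g_j/j$.
Hence $\Lambda_k$ plus the charge of round $k$ is at most
\[
\frac43\sum_{j<k}\frac{g_j}j+g_k\le\frac43\int_0^{(k-1)/n}\frac{g(y)}y\,\mathrm dy+g_k\le\frac23=1-\gamma ,
\]
where the last inequality follows by averaging~\eqref{eq:schedule} over $[(k-1)/n,k/n]$.
By Lemma~\ref{lem:charge}, no request fails.

Round $k$ therefore yields $g_k\,\E[\LP(Q_k)]/k$ in expectation.
Restricting $\tilde x([n])$ to $Q_k$ shows $\E[\LP(Q_k)]\ge\frac kn\,\LP([n])$.
The claim follows from $\frac1n\sum_kg_k=\alpha$.
\end{proof}

In the \emph{single-sample prophet model}, the items $Z_1,\dots,Z_n$, each consisting of its values and sizes, are drawn independently from unknown distributions and arrive in this order.
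The algorithm is given one independent sample $Y_j$ from the distribution of each $Z_j$.

\begin{theorem}\label{thm:prophet}
In the single-sample prophet model, there is a randomized algorithm for GAP with expected value $(1-1/\sqrt2)\,\E[\LP(Z_1,\dots,Z_n)]$.
\end{theorem}

\begin{proof}
Let $\gamma=1-1/\sqrt2$.
We may generate the input by drawing two items from each distribution and letting a fair coin decide which is $Y_j$ and which is $Z_j$.
Fix the drawn pairs, and let $\F_k$ be generated by the coins $k,\dots,n$.

In step $k$, let $A_k$ consist of a fresh uniformly random member of each of the first $k-1$ pairs, the item $Z_k$, and the samples $Y_{k+1},\dots,Y_n$.
Select bin $i$ with probability $\tilde x_{i,k}(A_k)$, request that it accept $Z_k$ with probability $\gamma$, and answer by \textsc{BestFit}.
As before, the requests depend only on $\F_k$ and on fresh random bits.
The distribution $\mu_k$ is obtained by redrawing the first $k-1$ coins, which involves only known items.

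Condition on $\F_k$.
For every $j<k$, the tuple $A_j$ has the same distribution: it consists of independent uniformly random members of the first $k-1$ pairs, followed by $Y_k,\dots,Y_n$.
As $\tilde x$ is feasible for each such tuple, the expected total size offered to a given bin before step $k$ is at most $1$.
By~\eqref{eq:simple}, $\Lambda_k$ plus the charge of step $k$ is at most $2(1-\gamma)\gamma+\gamma=1-\gamma$.
So no request fails, by Lemma~\ref{lem:charge}.

Without any conditioning, each $A_k$ is distributed like $(Z_1,\dots,Z_n)$.
Thus step $k$ yields $\gamma$ times the expected contribution of $Z_k$ to $\tilde x(Z_1,\dots,Z_n)$, and summing over $k$ proves the theorem.
\end{proof}

\end{document}
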